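\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}\renewcommand{\AA}{\mathbb A}
\newcommand{\sS}{\mathcal S}\newcommand{\sT}{\mathcal T}\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}\newcommand{\sB}{\mathcal B}
\newcommand{\sN}{\mathcal N}\newcommand{\sH}{\mathcal H}\newcommand{\sA}{\mathcal A}
\newcommand{\OO}{\mathcal O}\newcommand{\ol}{\overline}
\newcommand{\cube}{\overline{\square}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MSm}{\mathbf{\underline MSm}}\newcommand{\Sm}{\mathbf{Sm}}\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\MDA}{\mathbf{\underline MDA}^{\mathrm{eff}}}
\newcommand{\MDM}{\mathbf{\underline MDM}^{\mathrm{eff}}_{\mathrm{\acute et}}}
\newcommand{\Met}{\mathrm{\underline M\acute et}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\RHom}{RHom}
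\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Aut}{Aut}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Motives with modulus with and without transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Kelly and Miyazaki's category of \'etale motives with modulus, defined without transfers, to its counterpart with transfers. The two agree, with arbitrary coefficients, over any base pair of characteristic zero with regular interior.

For Noetherian base pairs this is sharp. With integral coefficients the comparison fails as soon as some residue characteristic is positive. With rational coefficients it fails too, in particular over every imperfect field, unless the base is a perfect field. In that last case we prove it assuming resolution of singularities.
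\end{abstract}
\maketitle

\section*{Introduction}

\textbf{Background.} To realise motives in a cohomology theory one must usually equip the theory with a coherent action of finite correspondences. For $\AA^1$-invariant theories, rationally and in characteristic zero, Ayoub showed that \'etale descent supplies this action for free, \cite[App.~B]{Ayo}.

The motives with modulus of Kahn, Miyazaki, Saito and Yamazaki, \cite{KMSY}, give up $\AA^1$-invariance. Kelly and Miyazaki extended their foundations to a general base in \cite{KM}. The main results there on transfers are that sheafification preserves them, \cite[Thm.~6.6]{KM}, and that sheaves for the modulus qfh topology carry unique transfers, \cite[Thm.~6.9]{KM}. Their introduction names a further target: cube invariant \emph{\'etale} sheaves without transfers should recover the category of \cite{KMSY}, rationally, over a field. Note that modulus \'etale coverings are unramified even along the modulus.

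\textbf{The current work.} We determine when qfh descent can be weakened to \'etale descent in this way. Let $\sS=(\ol S,S^\infty)$ be a modulus pair with quasi-compact separated total space and regular Noetherian interior $S^\circ$. For a commutative ring $\Lambda$, consider the functor adding transfers,
\[ \gamma^*:\MDA(\sS,\Lambda)\to\MDM(\sS,\Lambda). \]

\begin{main}\label{A}
If $\ol S$ is a $\QQ$-scheme, then $\gamma^*$ is an equivalence for every $\Lambda$.
\end{main}

The total space need not be Noetherian. For example, it may be a rank one valuation ring containing $\QQ$, with a pseudo-uniformiser as modulus.

\begin{main}\label{B}
Suppose $\ol S$ is Noetherian, $S^\circ$ is connected, and $\ol S$ is not a $\QQ$-scheme.
\begin{enumerate}
\item For $\Lambda=\ZZ$, the functor $\gamma^*$ is not an equivalence.
\item If $\ol S$ is not the spectrum of a perfect field, it is not an equivalence for $\Lambda=\QQ$ either. Over an imperfect field it is not even conservative.
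\end{enumerate}
\end{main}

So the expectation of \cite{KM} holds in characteristic zero and fails over every imperfect field. The remaining case is settled only conditionally. Say that a perfect field $k$ satisfies (RS) if:
\begin{itemize}
\item every $k$-variety admits a proper birational morphism from a smooth one which is an isomorphism over the smooth locus, and
\item every nonzero ideal on a smooth variety becomes the ideal of a divisor with strict normal crossings support after finitely many blowups in smooth centres lying over its zero locus.
\end{itemize}

\begin{main}\label{C}
Over a perfect field of characteristic $p>0$ satisfying (RS), the functor $\gamma^*$ is an equivalence for every $\QQ$-algebra $\Lambda$.
\end{main}

\textbf{Future directions.} Resolution in characteristic $p$ has been announced, see for example \cite{Tia}. We do not rely on this, and we have no proof of Thm.~\ref{C} avoiding (RS). We also leave singular interiors untouched.

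\textbf{Definitions.} We use the notation of \cite{KM}. A modulus pair $\sX=(\ol X,X^\infty)$ is a scheme with an effective Cartier divisor, and $X^\circ=\ol X\setminus X^\infty$. A morphism $f$ of total spaces is \emph{ambient} if $X^\infty\geq f^*Y^\infty$, and \emph{minimal} if equality holds. An \emph{admissible blowup} is a proper minimal morphism which is an isomorphism on interiors. Inverting these on separated finite type $\sS$-pairs with interior smooth over $S^\circ$ gives $\MSm_\sS$. Its $\Met$-topology is generated by minimal families which are \'etale coverings of total spaces.

The presheaf $\ZZ_\tr(\sX)$ consists of left proper admissible finite correspondences. Put $\cube=(\PP^1,\infty)$ and $\sX\boxtimes(U,D)=(\ol X\times U,\,X^\infty\times U+\ol X\times D)$. Then $\MDA$ (resp.\ $\MDM$) is the derived category of $\Met$-sheaves of $\Lambda$-modules (resp.\ with transfers) modulo the localising subcategory generated by the cones of $\sX\boxtimes\cube\to\sX$. For $\Lambda=\QQ$, Nisnevich and \'etale sheaves with transfers coincide, \cite[Cor.~6.11, Rem.~6.12]{KM}, so over a field $\MDM$ is the rational version of the category of \cite{KMSY}.

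\textbf{Connection to other works.} Besides \cite{Ayo}, the closest results are those of Vezzani, who inverts Frobenius in characteristic $p$, \cite{Vez}, and the stable comparisons of Cisinski--D\'eglise and Zhang, \cite{CD}, \cite{Zha}. These are all $\AA^1$-invariant. Koizumi--Miyazaki--Saito study a Nisnevich theory with modulus and without transfers, \cite{KMS}. Chen shows that logarithmic motives \emph{with} transfers are insensitive to adding Kummer coverings, \cite{Che}; our Prop.~\ref{kummer} needs no transfers. Using symmetric powers to study cycles goes back to Suslin--Voevodsky, and $\PP^1$-homotopies are used systematically in \cite{AHI}. Other debts are noted where they occur.

\textbf{Outline.} Section~\ref{s1} reduces the comparison to killing $\ZZ_\tr(\sX)/\ZZ(\sX)$. Section~\ref{s2} shows that cube invariance forces descent along coverings which are tamely ramified at infinity. Sections~\ref{s3} and~\ref{s4} use the same argument to treat ramification in the interior. In Section~\ref{s5} we filter cycles by how their points collide, and prove Thm.~\ref{A}. Section~\ref{s6} proves Thm.~\ref{B} using Berkovich spaces, and Section~\ref{s7} proves Thm.~\ref{C}.

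\section{Forgetting transfers}\label{s1}

We work in the stable $\infty$-category of complexes of presheaves on $\MSm_\sS$. Call $F$ \emph{local} if it satisfies $\Met$-hyperdescent and $F(\sX)\simeq F(\sX\boxtimes\cube)$ for all $\sX$. Call $P$ \emph{null} if $\RHom(P,F)=0$ for all local $F$, that is, if $P$ vanishes in $\MDA$.

Every object is a finite sum of \emph{connected} ones, meaning those with connected interior, \cite[Ch.~1]{KM}. So we only specify presheaves on connected objects $\sT$. The group $\ZZ(\sX)(\sT)=\ZZ[\hom(\sT,\sX)]$ is spanned by part of the standard basis of $\ZZ_\tr(\sX)(\sT)$.

\begin{lemm}\label{homotopy}
Let $h:P\to P(-\boxtimes\cube)$ be a morphism of presheaves and let $F$ be local. Then $i_0^*h$ and $i_1^*h$ induce the same endomorphism of $\RHom(P,F)$.
\end{lemm}

\begin{proof}
For $a:P\to F[j]$ we have $a\circ i_\epsilon^*h=i_\epsilon^*\circ a(-\boxtimes\cube)\circ h$, and on $F$ both $i_\epsilon^*$ are inverse to the projection.
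\end{proof}

\begin{lemm}\label{criterion}\
\begin{enumerate}
\item If $\Lambda_\tr(\sX)/\Lambda(\sX)$ is null for all $\sX$, then $\gamma^*$ is an equivalence.
\item Over a field, $\Lambda_\tr(\sX\boxtimes\cube)\to\Lambda_\tr(\sX)$ always has null cone, and the converse of (1) holds.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider the derived adjunction $(\gamma^*,\gamma_*)$ on presheaves. Both functors preserve colimits, and $\gamma^*\Lambda(\sX)=\Lambda_\tr(\sX)$. The functor $\Lambda_\tr$ sends \v Cech nerves of $\Met$-coverings to resolutions of sheaves, and sheafification preserves transfers, \cite[Prop.~6.2, Thm.~6.6]{KM}. Hence an injective sheaf with transfers $I$ has no higher cohomology. If $P$ is locally acyclic, then $\hom(H^j\gamma^*P,I)=\hom(P,\gamma_*I[-j])=0$, so $\gamma^*P$ is locally acyclic. Thus the adjunction descends to sheaves.

(1) The cone of $P\to\gamma_*\gamma^*P$ is null for representable $P$, hence for all $P$. In particular $\gamma_*$ sends the cube relations to null complexes. So the adjunction descends to motives, where its unit is invertible. There $\gamma_*$ is conservative, because a local complex with transfers has local underlying complex.

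(2) Let $\mu:\cube\boxtimes\cube\to\cube$ be multiplication. Apply Lem.~\ref{homotopy} to $P=\Lambda_\tr(\sX\boxtimes\cube)$ and $h(\alpha)=(\mathrm{id}\boxtimes\mu)\circ(\alpha\boxtimes\mathrm{id})$. This gives the first claim. So the adjunction again descends to motives, and the cone of its unit at $\Lambda(\sX)$ is $\Lambda_\tr(\sX)/\Lambda(\sX)$.
\end{proof}

\section{Kummer coverings}\label{s2}

\begin{defi}
Let $t\in\Gamma(\ol T,\OO)$ be invertible on $T^\circ$, and let $n$ be invertible on $\ol T$. The minimal morphism $\sY\to\sT$ with $\OO_{\ol Y}=\OO_{\ol T}[u]/(u^n-t)$ is a \emph{Kummer covering}. Write $\tau$ for the topology generated by Kummer coverings and $\Met$-coverings.
\end{defi}

Below, $\PP^1$ without further notation has empty modulus. A \emph{$\PP^1$-homotopy} on $F$ is a homotopy between $i_0^*,i_\infty^*:F(\PP^1\times-)\to F$.

\begin{prop}\label{kummer}
Let $\sB$ be a quasi-compact separated pair. Let $F$ be a complex of presheaves on $\MSm_\sB$, or on its subcategory $\MSm_\sB^{\min}$ of minimal $\sB$-pairs. If $F$ satisfies $\Met$-descent and has a $\PP^1$-homotopy, it satisfies $\tau$-descent.
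\end{prop}

\begin{proof}
The generating coverings are stable under pullback, so it suffices to prove \v Cech descent for a Kummer covering $\sY\to\sT$, \cite[App.~C]{Hoy}. For $\sT'\to\sT$ set
\[ G(\sT')=\operatorname{fib}\bigl(F(\sT')\to\operatorname{Tot}F(\sT'\times_\sT\sY^{\times_\sT\bullet+1})\bigr). \]
Then $G$ inherits $\Met$-descent and the $\PP^1$-homotopy. It vanishes on $\sT'$ if $t$ has an $n$th root there, and therefore also if $t$ has one \'etale locally.

Let $z$ be the coordinate of $\PP^1$. Blow up $\PP^1\times\ol T$ in the ideal $(z^n,t)$. This is an admissible blowup, since $t$ is invertible on $T^\circ$. It is covered by the open $U_0$ where $z^n/t$ is regular and the open $U_\infty$ where $t/z^n$ is regular. These contain the sections $0$ and $\infty$ respectively. On $U_0\cap U_\infty$ the function $t$ is $z^n$ times a unit, so $G(U_0\cap U_\infty)=0$. Hence
\[ G(\PP^1\times\sT)=G(U_0)\oplus G(U_\infty). \]
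Given $g\in H^jG(\sT)$, the class $(g|_{U_0},0)$ restricts to $g$ at $0$ and to zero at $\infty$. So $g=0$.
\end{proof}

\begin{coro}\label{taunull}
A local complex has a $\PP^1$-homotopy and satisfies $\tau$-descent. A presheaf of abelian groups with zero $\tau$-sheafification is null.
\end{coro}

\begin{proof}
The sections $0,\infty$ factor naturally through $\sT\boxtimes(\PP^1,1)\cong\sT\boxtimes\cube$. This gives the homotopy. A presheaf with zero sheafification is a quotient of a sum of presheaves $\ZZ(\sT)/\ZZ[R]$ with $R$ a $\tau$-covering sieve. These are null, and the kernel again has zero sheafification. Iterating gives a left resolution by null presheaves.
\end{proof}

\section{Local modulus pairs}\label{s3}

Fix $\sT$ and consider the minimal $\sT$-pairs with interior \'etale over $T^\circ$, with the topology $\Met$ or $\tau$. By Deligne's theorem this site has enough points. As $\sT$ varies, the resulting stalks detect local acyclicity on $\MSm_\sS$.

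A point is a local pro-object $(\sT_\lambda)$, which we may take ambient, affine and connected. Let $A=\varinjlim\Gamma(\ol T_\lambda,\OO)$ and let $d\in A$ generate the modulus. By \cite[Cor.~3.5, Props.~3.13, 3.14]{KM}, the ring $A$ is strictly henselian and
\[ A=O\times_\kappa V. \]
Here $O=A[1/d]$ is henselian local with residue field $\kappa$, and $V$ is a strictly henselian valuation ring with $V[1/d]=\kappa$. The ring $O$ is ind-\'etale over $T^\circ$, hence regular and Noetherian.

For a $\tau$-point in characteristic zero, $V$ also has divisible value group, so $\kappa$ is algebraically closed. Since $A$ is integrally closed in $O$, it follows that in characteristic zero
\begin{equation}\label{finet}
\text{a finite minimal morphism, \'etale surjective on interiors, is a $\tau$-covering.}
\end{equation}

From here to the end of Section~\ref{s4}, either $\ol S$ is a scheme over $k=\QQ$, or $\sS$ is the spectrum of a perfect field $k$ satisfying (RS).

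\begin{lemm}\label{indsmooth}
The ring $A$ is a filtered colimit of smooth $k$-algebras.
\end{lemm}

\begin{proof}
In the second case we can take all $\ol T_\lambda$ smooth. In the first, $V$ is ind-smooth over $\QQ$ by resolution. Choose a coefficient field of $O$, so that $A=V\oplus\mathfrak m_O$. We show that $A$ is ind-smooth over $V$.

By Popescu's theorem, $O$ is a filtered colimit of local rings of smooth $\kappa$-schemes at rational points. So we may suppose that $O$ is the local ring at the origin of $\kappa[t_1,\dots,t_r]/(g_1,\dots,g_c)$, with $g_j\equiv t_j \bmod (t)^2$. For large $N$ the polynomials $d^{-N}g_j(d^Nu)$ have coefficients in $V$. Let $A_N$ be the quotient of $V[u]$ by them, localised at $1+(u)$. It is ind-smooth over $V$ by the Jacobian criterion. The colimit of the $A_N$ is flat over $V$, has generic fibre $O$, and has $d$-divisible augmentation ideal. So it equals $V\oplus\mathfrak m_O$.
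\end{proof}

\section{Blowups and finite quotients}\label{s4}

For a separated finite type $k$-scheme $U$, let $\ZZ(U)$ be the presheaf $\sT\mapsto\ZZ[\hom(\sT,(U,\varnothing))]$. Its stalks are $\ZZ[U(A)]$. Fix a local $F$ and $\sW\in\MSm_\sS$, and set
\[ \Phi(U)=\RHom(\ZZ(\sW)\otimes\ZZ(U),F), \]
with the objectwise tensor product. For smooth $U$ this is $F(\sW\times U)$. The description of stalks shows that $\Phi$ satisfies \'etale descent. It inherits a $\PP^1$-homotopy from $F$.

Let $\lambda_!$ be derived left Kan extension along $\Sm_k\to\MSm_\sS$. For a complex of presheaves $K$ on $\Sm_k$ we have
\begin{equation}\label{kan}
\RHom(\ZZ(\sW)\otimes\lambda_!K,F)=\RHom(K,\Phi|_{\Sm_k}).
\end{equation}
If $A=\varinjlim A_i$ as in Lem.~\ref{indsmooth}, the stalk of $\lambda_!K$ is $\varinjlim K(A_i)$. Both statements follow from the representable case by taking colimits.

\begin{prop}\label{cdh}
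$\Phi$ sends abstract blowup squares to cartesian squares.
\end{prop}

\begin{proof}
For the blowup of a smooth scheme in a smooth centre $Z$, we recall the argument of Kelly--Saito, \cite{KS}, which uses no transfers. Nisnevich excision reduces to blowing up the origin in $(\sW\times Z)\boxtimes(\PP^c,\PP^{c-1})$. The blowup is a $\cube$-bundle over its exceptional divisor, so it remains to see that $(\PP^c,\PP^{c-1})$ is contractible. Blowing up a point at infinity is admissible and gives a $\cube$-bundle over $(\PP^{c-1},\PP^{c-2})$, so this follows by induction.

Under resolution, Nisnevich descent and smooth blowup squares give hyperdescent for the cdh topology on $\Sm_k$, \cite[\S4]{Voe}. So \eqref{kan} vanishes when $K$ is cdh-locally acyclic. For any $U$, the map $\lambda_!(\ZZ[\hom(-,U)]|_{\Sm_k})\to\ZZ(U)$ is an isomorphism on stalks. Now take for $K$ the complex associated to an abstract blowup square.
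\end{proof}

\begin{prop}\label{quotient}
Let a finite group $G$ act on a smooth affine $k$-variety $Y$, freely outside a $G$-stable closed subset $\Delta\neq Y$. Suppose that $k=\QQ$, or that $(G,Y,\Delta)=(\mu_m,\AA^1,0)$ with $k$ containing a primitive $m$th root of unity. Then $\RHom(\ZZ(\sW)\otimes-,F)$ inverts
\[ \bigl(\ZZ(Y)/\ZZ(\Delta)\bigr)_{hG}\to\ZZ(Y/G)/\ZZ(\Delta/G). \]
\end{prop}

\begin{proof}
Let $\sB$ be the blowup of $Y/G$ in $\Delta/G$, with the exceptional divisor as modulus. For a minimal $\sB$-pair $\sT$ put
\[ \Phi^!(\sT)=\operatorname{fib}\bigl(\Phi(\ol T)\to\Phi(T^\infty)\bigr). \]
By Prop.~\ref{cdh} this inverts admissible blowups, so it is defined on $\MSm_\sB^{\min}$. It has $\Met$-descent and a $\PP^1$-homotopy, so it has $\tau$-descent by Prop.~\ref{kummer}.

Let $\sY\to\sB$ be the minimal pair given by the closure of $Y\setminus\Delta$ in $Y\times_{Y/G}\ol B$. It is a $\tau$-covering, by \eqref{finet} or by definition. The map $G\times\sY\to\sY\times_\sB\sY$ is an admissible blowup. Hence $\Phi^!(\sB)=\Phi^!(\sY)^{hG}$. By Prop.~\ref{cdh}, $\Phi^!(\sB)$ is the fibre of $\Phi(Y/G)\to\Phi(\Delta/G)$, and $\Phi^!(\sY)$ is that of $\Phi(Y)\to\Phi(\Delta)$.
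\end{proof}

\section{Relative cycles with modulus}\label{s5}

In this section $\ol S$ is a $\QQ$-scheme and stalks are taken at $\tau$-points. Let $\sN$ be the class of complexes $P$ such that $\ZZ(\sW)\otimes P$ is null for all $\sW$. It is a localising ideal for the derived objectwise tensor product. By Cor.~\ref{taunull}, whether a presheaf lies in $\sN$ depends only on its $\tau$-sheafification.

Call $\sX$ \emph{affine} if, locally on $\ol S$, it has the form $(\Spec R,(f))$. A \emph{chart} is an ambient morphism $\varphi:\sX\to\AA^m=\sS\times(\AA^m,\varnothing)$ which is \'etale on interiors.

\subsection{Stalks}
Let $\sX$ be affine. As $T^\circ$ is regular, $\ZZ_\tr(\sX)(\sT)$ is free on the left proper admissible integral subschemes $Z\subseteq T^\circ\times_{S^\circ}X^\circ$ which are finite and surjective over $T^\circ$, \cite[Cor.~3.4.6]{SV}. Work locally, with $\ol T$ affine and $T^\infty=(d)$. Left properness says that the closure of $Z$ in $\ol T\times_{\ol S}\ol X$ is finite over $\ol T$. Admissibility then says that $d/f$ is integral on this closure, \cite[Lem.~5.36]{KM}. Together they say:
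\begin{equation}\label{integral}
\text{on $Z$, the function $d/f$ and the elements of $R$ are integral over }\Gamma(\ol T,\OO).
\end{equation}
Call $z\in X^\circ(\kappa)$ \emph{bounded} if these functions take values in $V$ at $z$.

\begin{lemm}\label{stalk}
The stalk of $\ZZ_\tr(\sX)$ is free on the integral closed subschemes $Z\subseteq X^\circ_O$, finite and surjective over $O$, whose closed point is bounded. The stalk of $\ZZ(\sX)$ is spanned by those of degree one.
\end{lemm}

\begin{proof}
Such a $Z$ is local since $O$ is henselian; let $z$ be its closed point. By \eqref{integral} and passage to the limit, we must show that a function $g$ on $Z$ is integral over $A$ if and only if $g(z)\in V$. Necessity is clear. Conversely, the minimal polynomial of $g$ has coefficients in the normal ring $O$. It reduces to a power of $x-g(z)$, by Hensel's lemma. So if $g(z)\in V$, its coefficients lie in $A$.
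\end{proof}

\subsection{Counting generic points}
Let $\alpha\in\ZZ_\tr(\sX)(\sT)$, with support $|\alpha|$. On the normalisation $T'$ of $T^\circ$ in a suitable finite Galois extension we can write
\begin{equation}\label{split}
\alpha|_{T'}=\sum_{i=1}^n\mu_i[g_i]
\end{equation}
with distinct sections $g_i$ and nonzero integers $\mu_i$. Put $n(\alpha)=n$. This formula commutes with further pullback. So pullback does not increase $n(\alpha)$, and if it preserves $n(\alpha)$, then it commutes with taking supports. The formula also shows that the number of points in the geometric fibre $|\alpha|_t$ is lower semicontinuous in $t\in T^\circ$.

Filter the free abelian presheaf $\ZZ[\ZZ_\tr(\sX)]$ by $n(\alpha)$. The graded piece $P_n(\sX)$ is free on the $\alpha$ with $n(\alpha)=n$, and pullback kills $\alpha$ when $n(\alpha)$ drops. Let $P'_n(\sX)$ be spanned by those $\alpha$ which lie in $\ZZ(\sX)$, and put $Q_n(\sX)=P_n(\sX)/P'_n(\sX)$. Note that $Q_0=0$.

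\begin{lemm}\label{affine}
$Q_n(\AA^m)\in\sN$.
\end{lemm}

\begin{proof}
We may assume $m,n\geq1$. Let $Y=(\AA^m)^n$, and let $\Delta$ be the union of the diagonals. For a sequence $\mu_1\geq\dots\geq\mu_n$ of nonzero integers, let $G_\mu\subseteq\Sigma_n$ be its stabiliser. Send $\alpha$ to the orbit of $(g_i)$. By \eqref{integral} and \eqref{split}, this identifies cycles of type $\mu$ with morphisms $\sT\to Y/G_\mu$ not factoring through $\Delta/G_\mu$. So
\[ P_n(\AA^m)=\bigoplus_\mu\ZZ(Y/G_\mu)/\ZZ(\Delta/G_\mu),\qquad P'_n(\AA^m)=\bigoplus_\mu\bigl(\ZZ(Y)/\ZZ(\Delta)\bigr)_{G_\mu}. \]
The group $G_\mu$ acts freely on the basis of $\ZZ(Y)/\ZZ(\Delta)$, so these orbits are homotopy orbits. Apply Prop.~\ref{quotient}.
\end{proof}

\subsection{Counting special points}
Let $P_n^s(\sX)\subseteq P_n(\sX)$ be spanned by those $\alpha$ for which every $|\alpha|_t$ has at least $s$ points. For $n\geq1$ we get subpresheaves $P_n=P_n^1\supseteq\dots\supseteq P_n^{n+1}=0$. By semicontinuity, the stalk of $P_n^s/P_n^{s+1}$ is free on the cycles over $O$ with $n(\alpha)=n$ and exactly $s$ closed points.

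For a nonzero cycle $\beta$ on $\AA^m$, define its \emph{centre} $c(\beta)=\frac1n\sum g_i$, ignoring multiplicities. This is a morphism $\sT\to\AA^m$, by Galois invariance and \eqref{integral}. It commutes with pullbacks preserving $n(\beta)$. Let
\[ E_n\subseteq P_n(\AA^m)/P_n^2(\AA^m) \]
be spanned by the cycles with centre $0$, and $E'_n\subseteq E_n$ by those lying in $\ZZ(\AA^m)$. The stalk of $E_n$ is free on the cycles with $n(\beta)=n$ and centre $0$ whose only closed point is the origin.

The next proof is modelled on that of homotopy purity in \cite{MV}. Let $C_s(\sX)(\sT)$ be the set of $s$-tuples of morphisms $\sT\to\sX$ which are pairwise distinct at every point of $T^\circ$.

\begin{lemm}\label{clusters}
If $\sX$ is affine with a chart $\varphi$, then after $\tau$-sheafification
\[ P_n^s(\sX)/P_n^{s+1}(\sX)\cong\Bigl(\ZZ[C_s(\sX)]\otimes\bigoplus_{\substack{n_1+\dots+n_s=n\\ n_i\geq1}}E_{n_1}\otimes\dots\otimes E_{n_s}\Bigr)_{\Sigma_s}. \]
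The image of $P'_n\cap P_n^s$ corresponds to the same expression in the $E'_{n_i}$.
\end{lemm}

\begin{proof}
Consider tuples $(x_i,\alpha_i)_{i=1}^s$ with $x_i:\sT\to\sX$ and $0\neq\alpha_i\in\ZZ_\tr(\sX)(\sT)$, such that $\sum n(\alpha_i)=n$ and:
\begin{enumerate}
\item[(a)] the closed sets $N_i=x_i(T^\circ)\cup|\alpha_i|$ of $T^\circ\times_{S^\circ}X^\circ$ are pairwise disjoint;
\item[(b)] $\varphi$ is injective on each geometric fibre of each $N_i\to T^\circ$;
\item[(c)] $c(\varphi_*\alpha_i)=\varphi x_i$.
\end{enumerate}
The free abelian groups on these tuples form a presheaf, where pullback kills a tuple if some $n(\alpha_i)$ drops. Let $H$ be its quotient by the tuples such that, at every $t$, some $|\alpha_i|_t$ has at least two points.

Let $\beta_i$ be the translate of $\varphi_*\alpha_i$ by $-\varphi x_i$. The rules
\[ (x_i,\alpha_i)\mapsto\sum\alpha_i,\qquad (x_i,\alpha_i)\mapsto(x_i)\otimes\beta_1\otimes\dots\otimes\beta_s \]
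commute with pullback, by (a) and (b). They send the discarded tuples to sections with zero stalks. So they define maps from $H_{\Sigma_s}$ to the sheafifications of the two sides. We check that both maps are bijective on the bases of stalks.

Conditions (a) and (b) fail on closed subsets of $T^\circ$, because $N_i$ is finite and $\varphi$ is unramified. So at a stalk they need only be tested on the closed fibre. In a tuple which survives in the stalk of $H$, each $|\alpha_i|$ has a single closed point $z_i$. By (b) and (c), $x_i$ specialises to $z_i$. Thus the stalk of $H$ is free on the tuples satisfying (c) in which $x_i$ and $|\alpha_i|$ have the same unique closed point $z_i$, the $z_i$ being distinct and bounded.

A cycle with closed points $z_1,\dots,z_s$ is uniquely a sum of cycles $\alpha_i$ through the $z_i$, as $O$ is henselian. Hensel's lemma gives a unique $x_i$ through $z_i$ satisfying (c). It is a section of $\sX$ by Lem.~\ref{stalk}. This is the first bijection.

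For the second, let $(x_i)$ and $(\beta_i)$ be given. The map $\varphi$ identifies the henselisations of $X_O^\circ$ at $z_i$ and of $\AA^m_O$ at $\varphi(z_i)$. So the translate of $\beta_i$ by $\varphi x_i$ lifts uniquely to a cycle $\alpha_i$ with closed point $z_i$, which lies in $\ZZ_\tr(\sX)$ by Lem.~\ref{stalk}. Both bijections preserve the degrees of components, which gives the last claim.
\end{proof}

\begin{prop}\label{Qn}
If $\sX$ is affine with a chart, then $Q_n(\sX)\in\sN$ for all $n$.
\end{prop}

\begin{proof}
Fix the dimension $m$ of the chart. By Lem.~\ref{clusters}, $Q_n(\sX)$ has a finite filtration whose $s$th graded piece is $\tau$-locally
\begin{equation}\label{piece}
\Bigl(\ZZ[C_s(\sX)]\otimes\bigoplus\bigl(\textstyle\bigotimes E_{n_i}\big/\bigotimes E'_{n_i}\bigr)\Bigr)_{\Sigma_s}.
\end{equation}
All presheaves here are objectwise free, and $\Sigma_s$ acts freely on $C_s(\sX)$. So \eqref{piece} lies in $\sN$ if all the $E_{n_i}/E'_{n_i}$ do. It therefore suffices to show $E_n/E'_n\in\sN$, which we do by induction on $n$.

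Take $\sX=\AA^m$. The pieces with $s\geq2$ involve only $n_i<n$, so they lie in $\sN$. By Lem.~\ref{affine}, so does the remaining piece $\ZZ(\AA^m)\otimes E_n/E'_n$. The origin exhibits $E_n/E'_n$ as a direct summand of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lem.~\ref{criterion} and extension of scalars, it suffices to show that $\ZZ_\tr(\sX)/\ZZ(\sX)$ is null. Both presheaves turn Zariski coverings of $\ol X$ into \v Cech resolutions. So we may assume $\sX=(\Spec R,(f))$.

Then $X^\circ$ is covered by opens on which some elements of $R$ are \'etale coordinates. A Zariski covering of the interior is refined by a Zariski covering of an admissible blowup, \cite[Ch.~4]{KM}. So we may assume that $\sX$ is affine with a chart.

We conclude with a Breen--Deligne type resolution. The functors $M\mapsto\ZZ[M^r]$ are projective generators of the category of functors from finitely generated free abelian groups to abelian groups. So the inclusion functor has a resolution by sums of them. By filtered colimits, it is a resolution on all free abelian groups. Since $\ZZ_\tr(\sX)^r=\ZZ_\tr(\sX^{\sqcup r})$, and likewise for $\ZZ(\sX)$, we get a resolution of $\ZZ_\tr(\sX)/\ZZ(\sX)$ by sums of presheaves
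\[ \ZZ[\ZZ_\tr(\sX^{\sqcup r})]\big/\ZZ[\ZZ(\sX^{\sqcup r})]. \]
Each has an exhaustive increasing filtration with graded pieces $Q_n(\sX^{\sqcup r})$. These are null by Prop.~\ref{Qn}.
\end{proof}

\section{Positive residue characteristic}\label{s6}

\subsection{Analytic realisations}
Let $K$ be a complete field with a nontrivial non-archimedean absolute value, valuation ring $K^\circ$, and residue field $\widetilde K$ of characteristic $p$. Fix $\Spec K^\circ\to\ol S$ sending the generic point to $S^\circ$, and fix $\varepsilon\in|K^*|$ with $\varepsilon\leq1$.

For $\sX\in\MSm_\sS$, let $|\sX|_\varepsilon$ be the set of points $x$ of the Berkovich space $(X^\circ_K)^{\mathrm{an}}$ which extend to $\Spec\sH(x)^\circ\to\ol X$ and satisfy $|X^\infty(x)|\geq\varepsilon$. It is a finite union of closed subsets of polydiscs, hence compact Hausdorff. It is functorial for ambient morphisms, and is unchanged by admissible blowups by the valuative criterion. We need two kinds of fibres.
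\begin{enumerate}
\item[(F1)] The fibre of $|\sX\boxtimes\cube|_\varepsilon$ over $x$ is the closed disc over $\sH(x)$ of radius $\rho=|X^\infty(x)|/\varepsilon$.
\item[(F2)] Let $\mathcal U\to\sX$ be minimal, and \'etale surjective on total spaces. Let $\Spec D$ be the finite part of $\ol U\times_{\ol X}\Spec\sH(x)^\circ$. It is nonempty and finite \'etale, and the fibre of $|\mathcal U|_\varepsilon$ over $x$ is its set of components.
\end{enumerate}
Proper base change for compact spaces lets us check descent and cube invariance on these fibres. The complexes below are bounded below, so descent implies hyperdescent.

\subsection{Rational coefficients}
Choose $b\in K^\circ$ whose residue is not a $p$th power. Let $Z(\sX)\subseteq|\sX|_\varepsilon$ be the set of $x$ such that $b$ is still not a $p$th power in the residue field of $\sH(x)$. It is functorial in $\sX$. It is closed, since its complement is a union of sets $\{|u^p-b|<1\}$.

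\begin{lemm}\label{monotone}
Let $L/K$ be a complete extension, and let $|\cdot|\leq|\cdot|'$ be two points of $\AA^{1,\mathrm{an}}_L$. If $b$ is a $p$th power in the residue field at $|\cdot|'$, then it is one at $|\cdot|$.
\end{lemm}

\begin{proof}
We use Mac Lane's key polynomials. Choose polynomials with $|P^p-bQ^p|'<|Q^p|'$ and $\deg Q$ minimal. If $|Q|=|Q|'$ we are done. Otherwise $|Q|<|Q|'$, and the inequality also gives $|P|<|P|'$.

Let $h$ be a polynomial of least degree with $|h|<|h|'$. For $R=P$ or $Q$, write $R=R_0+hR_1$ with $\deg R_0<\deg h$. Then
\[ |R_0|'=|R_0|\leq\max(|R|,|hR_1|)<\max(|R|',|hR_1|')\leq\max(|R|',|R_0|'). \]
So $|R_0|'<|R|'$. Thus $P_1/Q_1$ has the same residue as $P/Q$ at $|\cdot|'$, contradicting minimality.
\end{proof}

\begin{prop}\label{Zlocal}
The complex $F(\sX)=R\Gamma(Z(\sX),\QQ)$ is local.
\end{prop}

\begin{proof}
Let $x\in Z(\sX)$. In (F2) the residue extensions are separable, so all points over $x$ lie in $Z(\mathcal U)$. Let $I$ be the set of geometric points of the closed fibre of $D$. The \v Cech complex at $x$ is the complex of Galois invariants of $\QQ^{I^{\bullet+1}}$, so it resolves $\QQ$.

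In (F1), the fibre of $Z(\sX\boxtimes\cube)$ contains the origin. Berkovich's contraction of the disc, \cite[\S6.1]{Ber}, sends $(y,r)$ to the seminorm $\max_i|\partial_iP(y)|r^i$, where $0\leq r\leq\rho$ and the $\partial_i$ are Hasse derivatives. It increases seminorms, so it preserves our fibre by Lem.~\ref{monotone}. Hence this fibre is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} when $\dim\ol S>0$]
The scheme $\ol S$ is integral, and has a non-generic point of some characteristic $p>0$. Choose a discrete valuation ring $R$ of its function field dominating this point, with uniformiser $\pi$. Let $K$ be the completion of $\operatorname{Frac}(R)(t)$ for the Gauss norm with $|t|^p=|\pi|$. Its residue field is purely transcendental over that of $R$, generated by the residue of $b=\pi/t^p$.

Choose a finite type birational model $\Spec B\to\ol S$ with $\pi\in B\subseteq R$. Choose $0\neq g\in B$ such that $\sT=(\Spec B,(g))$ is ambient over $\sS$, its interior is open in $S^\circ$, and the separable polynomial $u^p-\pi u-\pi$ has invertible discriminant on $T^\circ$. Let $\sY\to\sT$ be the finite minimal morphism defined by this polynomial, and take $\varepsilon=|g|$.

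Then $Z(\sT)$ is a point. For any root $u$ we have $\pi=u^p/(1+u)$, so $b$ and $(u/t)^p$ have the same residue. Hence $Z(\sY)=\varnothing$. With transfers, $p\cdot\mathrm{id}_\sT$ factors through $\sY$. This cannot happen in $\MDA$, for $\Lambda=\ZZ$ or $\QQ$, because $F(\sT)=\QQ$ and $F(\sY)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2) over an imperfect field $k$]
Choose $a\in k\setminus k^p$ and consider the smooth curve
\[ X^\circ:\quad y^{p^2}=x+ax^p. \]
Let $\ol X$ be its normal compactification, with modulus $x^*\infty$. The morphism $x:\sX\to\cube$ is finite, minimal and radicial. Its composites with its transpose are both $p^2$, so it is invertible in $\MDM(k,\QQ)$. We show that it is not invertible in $\MDA(k,\QQ)$, by arranging that $Z(\sX)$ is disconnected.

Let $K$ be the completion of $k(X^\circ)$ at infinity, with tautological point $(x_0,y_0)$. Put $b=y_0^p/x_0$, so that $b^p=a+x_0^{1-p}$. We have $|y_0|^p=|x_0|$ and $a^{1/p}\in\widetilde K$. As the degree is $p^2$, this forces $\widetilde K=k(a^{1/p})$. So $\widetilde K^p\subseteq k$, and the residue of $b$ is not a $p$th power. Take $\varepsilon=|x_0|^{-1}$. Then $Z(\sX)$ contains the $K$-points $(0,0)$ and $(x_0,y_0)$.

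Put $z=y^p-bx$. Then
\[ z^p=x\bigl(1-(x/x_0)^{p-1}\bigr),\qquad (y/z)^p=z^{1-p}+b\,x/z^p. \]
Wherever $1<|x|<|x_0|$, the function $(y/z)^p$ therefore has the same residue as $b$. So $Z(\sX)$ misses this region, which separates our two points.
\end{proof}

\subsection{Integral coefficients}
Let $k$ be any field of characteristic $p$, and $K=k(\!(\varpi)\!)$. Write $\OO(r)$ for the analytic functions of absolute value $<r$, and put $\sA=\OO(1)/\OO(|\varpi|)$. Bartenwerfer and van der Put showed that $\OO(r)$ has no higher cohomology on a closed unit polydisc, over any complete nontrivially valued field. The sheaf $\sA$ is overconvergent, so its cohomology can be computed on the Berkovich space. For both facts see \cite[\S1]{KST}; the use of growing discs below also follows \cite{KST}.

\begin{prop}\label{Alocal}
The complex $F(\sX)=R\varprojlim_{\varepsilon\to0}R\Gamma(|\sX|_\varepsilon,\sA)$ is local, and $F(\AA^n)=k[z_1,\dots,z_n]$, naturally in morphisms of affine spaces.
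\end{prop}

\begin{proof}
The second claim follows from the quoted vanishing. In (F2), the \v Cech complex at $x$ is $\sA_x\otimes D^{\otimes\bullet+1}$, which resolves $\sA_x$.

In (F1), the fibre has no higher cohomology. Its sections vanishing at the origin are represented by series $\sum_{i\geq1}c_iz^i$ with all $|c_i|\rho^i<1$. Shrinking the radius by the factor $|\varpi|$ kills them. So the cones of $R\Gamma(|\sX|_\varepsilon,\sA)\to R\Gamma(|\sX\boxtimes\cube|_\varepsilon,\sA)$ form a pro-zero system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1) over a field]
By Lem.~\ref{criterion}(2) and Prop.~\ref{Alocal}, it suffices to show that $\operatorname{Ext}^{2p}(\ZZ_\tr(\AA^1),F)\neq0$.

Let $N=\varinjlim_n\AA^n$ be the presheaf of monoids of polynomials $1+a_1s+\dots+a_ns^n$. Effective cycles on $\AA^1$ are monic polynomials. Reversing them shows that $N(\sT)$ is a free commutative monoid, with group completion the direct summand $\ZZ_\tr(\AA^1)/\ZZ[0]$.

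Resolve the group completion functor on free commutative monoids by a complex $P_\bullet$ of sums of functors $\ZZ[(-)^r]$. Then $\RHom(N^{\mathrm{gp}},F)$ is a complex of products of groups
\[ F(N^r)=\varprojlim_nk[a_{ij}:i\leq n,\ j\leq r]. \]
Give $a_{ij}$ weight $i$. The differentials preserve weights, so the weight one part is a direct summand. It is spanned by the $a_{1j}$, and $a_1$ is additive. So it is $\hom(P_\bullet,I\otimes k)$, where $I$ is the inclusion of finitely generated free abelian groups into abelian groups.

Regarded as a complex of functors on such groups $M$, the complex $P_\bullet$ is a projective resolution of $I$. Indeed, take a simplicial resolution $N_\bullet\to M$ by free commutative monoids. Then $P_\bullet(M)\simeq P_\bullet(N_\bullet)\simeq N_\bullet^{\mathrm{gp}}$. The latter is equivalent to $M$, since $BN_j\simeq BN_j^{\mathrm{gp}}$ for each $j$.

Our summand therefore computes $\operatorname{Ext}^*(I,I\otimes k)$, which is the Mac Lane cohomology of $\ZZ$, \cite{JP}. By \cite{FP}, $\operatorname{Ext}^{2i}(I,I)=\ZZ/i$. Hence $\operatorname{Ext}^{2p}(I,I/p)\neq0$, and $I/p$ is a summand of $I\otimes k$.
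\end{proof}

\section{Perfect fields}\label{s7}

Let $k$ be perfect of characteristic $p$ and satisfy (RS). Let $F$ be a local complex of $\QQ$-vector spaces, and form $\Phi$ as in Section~\ref{s4} with $\sW=\Spec k$. Extend $\Phi$ to limits of $k$-schemes by filtered colimits. Fix $j$, put $H=H^j\Phi$, and let $\sH$ be the Zariski sheafification of $H$ on $\Sm_k$.

The restriction $\Phi(\PP^1\times U)\to\Phi(\AA^1\times U)$ factors through $F(U\boxtimes\cube)$. So it is naturally homotopic to $\mathrm{pr}^*i_0^*$, and hence to $\mathrm{pr}^*i_\infty^*$. This and Nisnevich excision are the axioms of the Bloch--Ogus--Gabber theorem, \cite[\S\S5--6]{CHK}. (Over a finite field, the extra trace maps required come from rational Galois descent.) So for smooth connected $U$,
\begin{equation}\label{purity}
\sH(U)=\bigcap_{x\in U^{(1)}}H(\OO_{U,x})\subseteq H(k(U)).
\end{equation}
By excision and Galois descent, membership in $H(\OO_{U,x})$ can be tested after strict henselisation.

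\subsection{Traces along curves}

\begin{lemm}\label{degree}
Let $\kappa/k$ be a field extension, and let $f:\PP^1_\kappa\to\PP^1_\kappa$ be finite with $f(\infty)=\infty$. Then $f^*$ is an automorphism of $\Phi(\PP^1_\kappa)$.
\end{lemm}

\begin{proof}
Write $\Spec\kappa$ as a limit of smooth $k$-schemes $W$. For $U\in\Sm_W$, let $h_U(\sT)$ be the set of morphisms $\sT\to(W,\varnothing)$ together with a lift $T^\circ\to U$. Put $E(U)=\RHom(\ZZ[h_U],F)$. This satisfies Nisnevich excision, since the rings $O$ are henselian. It is $\AA^1$-invariant by Lem.~\ref{homotopy}, and $E(\PP^1_W)=\Phi(\PP^1_W)$ by properness.

In the colimit we get an $\AA^1$-invariant Nisnevich sheaf of rational complexes on $\Sm_\kappa$. By Morel, the $S^1$-stable endomorphism ring of the pointed $\PP^1_\kappa$ is $GW(\kappa)$, \cite[Ch.~6]{Mor}. As $\kappa$ is not formally real, $GW(\kappa)\otimes\QQ=\QQ$. The class of $f$ is nonzero there, as one sees on the Picard group.
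\end{proof}

\begin{lemm}\label{sym}
Let $C\to T$ be a smooth affine curve, with $T$ smooth. Then $\sH(\Sym^n_TC)=\sH(C^n_T)^{\Sigma_n}$.
\end{lemm}

\begin{proof}
Both schemes are smooth. By Galois descent and \eqref{purity}, it suffices to treat the codimension one points where the quotient map ramifies. There it is \'etale locally a product of $\AA^2\to\Sym^2\AA^1$ with a smooth scheme. So the extension of strict henselisations is $R=\kappa[\pi]^h_{(\pi)}\subseteq R'=R[u]$. Here $u^2=\pi$ if $p\neq2$, and $u^2+\pi u+c=0$ with $c\in\kappa^*$ if $p=2$. We must show $H(R)=H(R')^{\ZZ/2}$.

In both cases the extension comes from a generically Galois double covering $f:\PP^1_\kappa\to\PP^1_\kappa$, namely $\pi=u^2$ or $\pi=(u^2+c)/u$. On the Nisnevich site of $\PP^1_\kappa$, the cone of $\Phi\to(f_*\Phi)^{\ZZ/2}$ is supported at the branch points. Its global sections vanish by Lem.~\ref{degree}, so its stalks vanish.
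\end{proof}

For $a\in\sH(C)$, write $\Tr(a)\in\sH(\Sym^n_TC)$ for the section corresponding to $\sum\mathrm{pr}_i^*a$.

\begin{lemm}\label{fields}
For any field $K/k$ with algebraic closure $\ol K$, we have $H(K)=H(\ol K)^{\Aut(\ol K/K)}$.
\end{lemm}

\begin{proof}
By Galois descent and limits, it suffices to show $H(K)=H(L)$ when $L/K$ is purely inseparable of degree $p$ and $L/k$ is finitely generated. Choose a $p$-basis $x_1,\dots,x_n$ of $L$ with $K=L^p(x_2,\dots,x_n)$. Then $L/K$ is the generic fibre of the relative Frobenius $\phi:C\to C^{(p)}$ of a smooth affine curve over $k(x_2,\dots,x_n)$.

The fibres of $\phi$ define $v:C^{(p)}\to\Sym^pC$. Both $v\circ\phi$ and $\Sym^p(\phi)\circ v$ are diagonal maps. So $\frac1pv^*\Tr$ is inverse to $\phi^*$. Now shrink $C$.
\end{proof}

\begin{lemm}\label{unram}
Let $T$ be smooth and connected, and let $T'$ be its normalisation in a finite extension of $k(T)$. If $a\in H(k(T))$ extends over all codimension one points of $T'$, then $a\in\sH(T)$.
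\end{lemm}

\begin{proof}
By \eqref{purity} this is a statement about a finite extension of strictly henselian excellent discrete valuation rings. Its normal closure is a tower of extensions of prime degree, and each step is monogenic. Spreading out one step, we may assume that $T'\subseteq\AA^1_T$ is smooth over $k$ and finite flat of degree $\ell$ over an affine $T$, and that $a$ extends to $a'\in\sH(T')$.

Since $T'$ is smooth and affine, it has an affine \'etale neighbourhood $C\to\AA^1_T$ with a retraction $r:C\to T'$ over $k$. The divisor $T'\subseteq C$ defines a section of $\Sym^\ell_TC$. Pulling back $\Tr(r^*a')$ along it gives an element of $\sH(T)$. This element equals $\ell a$ over $\ol{k(T)}$, hence over $k(T)$ by Lem.~\ref{fields}.
\end{proof}

\begin{prop}\label{hdescent}
$\Phi$ satisfies $h$-hyperdescent on $\Sch_k$.
\end{prop}

\begin{proof}
Let $\Phi_h$ be the $h$-hypersheafification. Both complexes satisfy cdh descent, Prop.~\ref{cdh}, so it suffices to compare them on henselian valuation rings $V$, \cite{GK}. Let $K$ be the fraction field, $\ol V$ the integral closure in $\ol K$, and $\Gamma=\Aut(\ol K/K)$.

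If $Y$ is the normalisation of a normal variety $U$ in a finite normal extension with group $G$, then $G$ is transitive on geometric fibres. So $\QQ(Y)_G\to\QQ(U)$ is an isomorphism of $h$-sheaves. As $\ol V$ is a point of the $h$-topology, \cite{GK}, we get $H^j\Phi_h(V)=H(\ol V)^\Gamma$. We must show that this equals $H(V)$.

By (RS), $V$ and $\ol V$ are filtered unions of smooth subalgebras. So $H(V)\subseteq H(\ol V)^\Gamma\subseteq H(K)$, by \eqref{purity} and Lem.~\ref{fields}. An element $a$ of the middle group comes from a smooth subalgebra $B\subseteq\ol V$. For a large enough smooth subalgebra $\OO(T)\subseteq V$, the elements of $B$ are integral over $\OO(T)$, and $a$ is defined over $k(T)$. Enlarging $T$ further, the two representatives of $a$ agree over a finite extension of $k(T)$. Then $a\in\sH(T)$ by Lem.~\ref{unram}.
\end{proof}

\subsection{Removing the modulus}
With transfers, results like the first claim below are due to Matsumoto, \cite{Mat}, \cite{Mat2}, whose excision argument we follow for the second.

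\begin{lemm}\label{conservative}
Let $G$ be a local complex of $\QQ$-vector spaces on $\MSm_k$, and put $\cube_n=(\PP^1,n\infty)$ for $n\geq1$. Then $G(\sW)\simeq G(\sW\boxtimes\cube_n)$. If $G$ vanishes on pairs with empty modulus, then $G=0$.
\end{lemm}

\begin{proof}
Choose a power $q$ of $p$ with $m=q-1\geq n$. By Galois descent we may assume $\FF_q\subseteq k$. The $m$th power map gives
\[ G(\sW)\simeq G(\sW\boxtimes\cube)\simeq G(\sW\boxtimes\cube_m)^{\FF_q^*}. \]
Indeed, use Cor.~\ref{taunull} over $\PP^1\setminus0$ and $\mathbb G_m$, and Prop.~\ref{quotient} over $\AA^1$.

Let $a\in H^jG(\sW\boxtimes\cube_m)$. The sum of its conjugates under $\FF_q^*$ is constant. Evaluating that sum at $1$ and at $0$ gives $\sum_{\zeta\in\FF_q}a(\zeta)=q\,a(0)$. Applying this to a translate of $a$ gives $a(0)=a(1)$. Now replace $\sW$ by $\sW\boxtimes\cube_n$ and pull back along multiplication $\cube_n\boxtimes\cube_m\to\cube_n$. This proves the first claim.

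For the second, by (RS) it suffices to treat $(X,D)$ with $X$ smooth and $D=\sum_{i=1}^rn_iZ_i$, where the $Z_i$ are smooth and meet transversally. We use induction on $r$. Write $D=D'+nZ$ with $Z=Z_r$. Zariski locally, $Z$ has a common \'etale neighbourhood in $(X,D')$ and in $(Z,D'|_Z)\times\PP^1$, \cite[Lem.~8]{KS}. So locally the fibre of $G(X,D')\to G(X,D)$ is that of
\[ G\bigl((Z,D'|_Z)\times\PP^1\bigr)\to G\bigl((Z,D'|_Z)\boxtimes\cube_n\bigr). \]
These two terms and $G(X,D')$ vanish, by induction and the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $F$ as above, put $G(\sX)=\RHom(\ZZ_\tr(\sX)/\ZZ(\sX),F)$. By Lem.~\ref{criterion}(2) and its proof, $G$ is local.

Let $U$ be smooth and affine, and let $K$ be the presheaf $\ZZ_\tr(U)/\ZZ(U)$ on $\Sm_k$. It is the restriction of a presheaf on $\Sch_k$ with zero $h$-sheafification, \cite[Thm.~4.2.12]{SV}. Under (RS) the cdh topoi of $\Sm_k$ and $\Sch_k$ agree, so $\RHom(K,\Phi|_{\Sm_k})=0$ by Prop.~\ref{hdescent}.

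Take the $\ol T_\lambda$ smooth. Then \eqref{integral} shows that $\lambda_!K$ and $\ZZ_\tr(U,\varnothing)/\ZZ(U,\varnothing)$ have the same stalks. Hence $G(U,\varnothing)=0$ by \eqref{kan}. By Zariski descent and Lem.~\ref{conservative}, $G=0$. Lem.~\ref{criterion}(1) finishes the proof.
\end{proof}

\end{document}
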